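\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Rd}{{\mathbb R^d}}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\dd}{\,{\rm d}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\title{A short proof of the isometry for Bregman variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We derive the It\^o-type isometry of Bogdan, Kutek and Pietruska-Pa\l uba, with its martingale criterion, from the fact that a local martingale bounded below is a supermartingale. The proof uses no maximal inequality and no doubling condition.
\end{abstract}
\maketitle

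\section{Introduction and preliminaries}

A local martingale $X$ is a martingale with finite second moments exactly when its quadratic variation is integrable at all times, and then $\E X_t^2=\E[X]_t$; see Protter \cite[Section II.6]{Protter}. Bogdan, Kutek and Pietruska-Pa\l uba \cite{BKP} replaced the square by a convex function $\phi$, and $[X]$ by the \textit{Bregman variation}
\begin{equation}\label{e.def}
V^\phi(X)_t:=\phi(X_t)-\int_0^t\phi'(X_{s-})\dd X_s,\quad t\ge0.
\end{equation}
Their main theorem, the \textit{$\phi$-isometry} \cite[Theorem 2.5]{BKP}, extends both assertions to $C^1$ Young functions that are moderate. Its proof passes to the limit along localizing sequences by dominated convergence. The majorant $\sup_{s\le t}\phi(X_s)$ is controlled by an Orlicz version of Doob's inequality, see Alsmeyer and R\"osler \cite{AR}, and this is why $\phi$ is assumed moderate. We know of no other proof in the literature.

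In this note we argue without the supremum. Let $N$ be the stochastic integral in \eqref{e.def}. In one direction, Jensen's inequality shows that $\E[\phi(X_t)|\F_s]-N_s$ is nonnegative for $s\le t$. In the other, Young's inequality bounds $N-\gamma X$ from below for every real $\gamma$. These local martingales are therefore supermartingales, and the theorem follows at once. As a by-product, the only growth condition left is $\phi(x)/|x|\to\infty$, and it cannot be weakened.

Some neighbouring results are already known without doubling. In discrete time, the identity for martingales holds for all Young functions \cite[Corollary 2.2]{BKP}. Klimsiak and Rozkosz \cite{KR} obtained Hardy--Stein type identities for harmonic functions with non-moderate $\phi$. The ingredients of our proof are classical, and we indicate their origin as they appear. Our contribution is their combination, in particular the use of the family $N-\gamma X$.

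The rest of this section collects the facts that we need. The isometry is Theorem~\ref{t.iso}, and Subsection~\ref{ss.comp} compares the two proofs. Section~\ref{s.app}, which is not needed for the isometry, removes maximal inequalities from the parabolic Hardy--Stein identity of \cite{BKP} and gives two examples. No result of \cite{BKP} is assumed.

We write $:=$ for definitions. Functions are Borel, relations between random variables hold almost surely, and expectations of nonnegative variables may be infinite.

\subsection{Convex functions}
Throughout, $\phi:\R\to[0,\infty)$ is convex and $C^1$. Its graph lies above its tangents, so the \textit{Bregman divergence} is nonnegative:
\[
F_\phi(x,y):=\phi(y)-\phi(x)-\phi'(x)(y-x)\ge0,\quad x,y\in\R.
\]
We call $\phi$ \textit{superlinear} if $\phi(x)/|x|\to\infty$ as $|x|\to\infty$. In this case $\phi^*(\gamma):=\sup_x(\gamma x-\phi(x))$ is finite for every $\gamma\in\R$, and we have Young's inequality
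\begin{equation}\label{e.Y}\tag{YI}
\phi(x)-\gamma x\ge-\phi^*(\gamma),\quad x,\gamma\in\R.
\end{equation}
A $C^1$ \textit{Young function} is an even superlinear $\phi$ with $\phi(0)=0$. It is \textit{moderate} if $\phi(2x)\le K\phi(x)$ and $\phi^*(2x)\le K\phi^*(x)$ for some $K$ and all $x$. A process $X$ is \textit{$\phi$-integrable} if $\E\phi(X_t)<\infty$ for all $t\ge0$.

\subsection{Semimartingales}
We work with a complete, right-continuous filtration $(\F_t)_{t\ge0}$. Processes are adapted and c\`adl\`ag. In particular, we take the c\`adl\`ag version of every martingale $s\mapsto\E[\xi|\F_s]$. By right continuity, an inequality between processes that holds at each fixed time holds at all times simultaneously. A process $L$ is a \textit{local martingale} if there are stopping times $T_n\uparrow\infty$ such that each $(L_{s\wedge T_n}-L_0)_{s\ge0}$ is a martingale. We do not require $L_0$ to be integrable.

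Stochastic integrals are taken over $(0,t]$, so they vanish at $t=0$. For Young functions, \eqref{e.def} is then the process defined in \cite{BKP}. We use two basic properties of the integral, valid for every adapted c\`adl\`ag $H$; see \cite[Theorems II.21 and III.33]{Protter}.
\begin{enumerate}
\item[(I1)] If $X$ is a semimartingale, $0\le r<s$ and $t_k:=r+k(s-r)/n$, then, as $n\to\infty$,
\[
\sum_{k=1}^nH_{t_{k-1}}(X_{t_k}-X_{t_{k-1}})\to\int_r^sH_{u-}\dd X_u\quad\text{in probability.}
\]
\item[(I2)] If $X$ is a local martingale, then so is $\int_0^\cdot H_{u-}\dd X_u$.
\end{enumerate}
The next lemma is a textbook consequence of Fatou's lemma.

\begin{lem}\label{l.super}
Let $L$ be a local martingale and $t\ge0$. If $L_0$ and $\xi$ are integrable and $L_s\ge\xi$ for all $s\le t$, then $L$ is a supermartingale on $[0,t]$.
\end{lem}
\begin{proof}
For $r\le s\le t$, the conditional Fatou lemma, applied to $L_{s\wedge T_n}-\xi\ge0$, gives
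\[
\E[L_s|\F_r]\le\liminf_{n\to\infty}\E[L_{s\wedge T_n}|\F_r]=\lim_{n\to\infty}L_{r\wedge T_n}=L_r.
\]
The case $r=0$ and the bound $L_s\ge\xi$ show that $L_s$ is integrable.
\end{proof}

\section{Bregman variation of local martingales}

\subsection{The isometry}
We first recall why the Bregman variation increases. The fact is classical \cite[Section IV.7]{Protter}, and the argument is that of \cite[Corollary 2.4]{BKP}.

\begin{lem}\label{l.mono}
If $X$ is a semimartingale, then $V^\phi(X)$ is nonnegative and nondecreasing.
\end{lem}
\begin{proof}
We have $V^\phi(X)_0=\phi(X_0)\ge0$. For $r<s$, by (I1) with $H=\phi'(X)$, the increment $V^\phi(X)_s-V^\phi(X)_r$ is the limit in probability of $\sum_{k=1}^nF_\phi(X_{t_{k-1}},X_{t_k})\ge0$.
\end{proof}

For moderate Young functions, the following statement is \cite[Theorem 2.5]{BKP}.

\begin{thm}\label{t.iso}
Let $X$ be a c\`adl\`ag local martingale and let $\phi:\R\to[0,\infty)$ be convex, $C^1$ and superlinear. Then the conditions

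{\rm(1)} $X$ is a $\phi$-integrable martingale,

{\rm(2)} $\E V^\phi(X)_t<\infty$ for all $t\ge0$,

\noindent are equivalent, and each of them implies
\begin{equation}\label{e.iso}
\E\phi(X_t)=\E V^\phi(X)_t,\quad t\ge0.
\end{equation}
\end{thm}
\begin{proof}
Let $V:=V^\phi(X)$ and $N:=\phi(X)-V$. By (I2), $N$ is a local martingale, and $N_0=0$. Fix $t\ge0$.

Suppose (1) and let $M_s:=\E[\phi(X_t)|\F_s]$. By Jensen's inequality and Lemma~\ref{l.mono},
\[
M_s-N_s\ge\phi(X_s)-N_s=V_s\ge0,\quad s\le t.
\]
By Lemma~\ref{l.super}, $M-N$ is a supermartingale on $[0,t]$. This gives (2), since
\begin{equation}\label{e.upper}
\E V_t=\E[M_t-N_t]\le\E M_0=\E\phi(X_t).
\end{equation}

Suppose (2). Then $\phi(X_0)=V_0$ is integrable, and so is $X_0$, by \eqref{e.Y} with $\gamma=\pm1$. For every $\gamma\in\R$, by \eqref{e.Y} and Lemma~\ref{l.mono},
\[
N_s-\gamma X_s=\phi(X_s)-\gamma X_s-V_s\ge-\phi^*(\gamma)-V_t,\quad s\le t.
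\]
By Lemma~\ref{l.super}, $N-\gamma X$ is a supermartingale on $[0,t]$. Thus, for $s\le t$ and $A\in\F_s$, the variables $N_s$ and $X_s$ are integrable (take $\gamma=0,1$) and
\[
\gamma\,\E[(X_t-X_s)\mathbf 1_A]\ge\E[(N_t-N_s)\mathbf 1_A],\quad\gamma\in\R.
\]
A linear function of $\gamma$ that is bounded below is zero, so $X$ is a martingale. The case $\gamma=0$ also gives
\begin{equation}\label{e.lower}
\E\phi(X_t)=\E V_t+\E N_t\le\E V_t,
\end{equation}
hence (1). Together, \eqref{e.upper} and \eqref{e.lower} are \eqref{e.iso}.
\end{proof}

\begin{rem}
The proof applies to $\Rd$-valued local martingales and $C^1$ convex superlinear $\phi:\Rd\to[0,\infty)$. One only replaces $\phi'$ by $\nabla\phi$ and $\gamma X$ by the scalar product $\langle\gamma,X\rangle$, $\gamma\in\Rd$.
\end{rem}

The version for stopping times \cite[Corollary 2.6]{BKP} needs no maximal inequality either.

\begin{cor}
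In the setting of Theorem~\ref{t.iso}, let $\tau$ be a finite stopping time such that $\E V^\phi(X)_\tau<\infty$. Then $\E\phi(X_\tau)=\E V^\phi(X)_\tau$.
\end{cor}
\begin{proof}
Stopping commutes with stochastic integration. Hence, by Theorem~\ref{t.iso}, $(X_{t\wedge\tau})_{t\ge0}$ is a martingale and $\E\phi(X_{t\wedge\tau})=\E V^\phi(X)_{t\wedge\tau}\uparrow\E V^\phi(X)_\tau$ as $t\to\infty$. Since $\phi$ is superlinear, this martingale is uniformly integrable, by de la Vall\'ee Poussin's criterion. So $X_{t\wedge\tau}=\E[X_\tau|\F_t]$. The limit of $\E\phi(X_{t\wedge\tau})$ is then at most $\E\phi(X_\tau)$ by Jensen's inequality, and at least $\E\phi(X_\tau)$ by Fatou's lemma.
\end{proof}

\subsection{Connection to earlier arguments}\label{ss.comp}
The proof in \cite{BKP} also rests on (I1), (I2), Lemma~\ref{l.mono} and Fatou's lemma. In addition, both of its implications use the inequality
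\begin{equation}\label{e.Doob}
\E\sup_{s\le t}\phi(X_s)\le\Big(\frac{d_\phi}{d_\phi-1}\Big)^{D_\phi}\E\phi(X_t)
\end{equation}
for martingales $X$, where $d_\phi$ and $D_\phi$ are the infimum and supremum of $x\phi'(x)/\phi(x)$ over $x>0$. This calls for the characterization of moderate functions by $1<d_\phi\le D_\phi<\infty$, the discrete maximal inequality of \cite{AR}, and its transfer to continuous time \cite[Appendix A]{BKP}. These steps have disappeared, and with them the monotone and dominated convergence arguments. Nor is \eqref{e.Doob} implicit in our proof: its left-hand side can be infinite under condition (1), see Subsection~\ref{ss.ex}.

Two familiar ideas lie behind our choice of supermartingales. Comparing a submartingale with the martingale that has the same terminal value is a usual step towards the Doob--Meyer decomposition; see, e.g., Beiglb\"ock, Schachermayer and Veliyev \cite{BSV}. Superlinearity plays the same role as in de la Vall\'ee Poussin's criterion, which is the customary way to turn a moment bound into the martingale property. The free parameter $\gamma$ lets one application of Lemma~\ref{l.super} give both that property and \eqref{e.lower}.

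\section{Applications}\label{s.app}

\subsection{Parabolic Hardy--Stein identity}
The identity below was proved for $\phi(x)=|x|^p$ and pure-jump processes by Ba\~nuelos, Bogdan and Luks \cite{BBL}, and for moderate $\phi$ in \cite[Theorem 3.6]{BKP}. We follow the martingale computation of \cite{BKP}, but avoid the Stein-type maximal inequality and the analyticity of the semigroup used there.

\subsubsection{Assumptions and preliminaries}
Let $\phi$ be a Young function with locally absolutely continuous derivative, and fix a nonnegative version of $\phi''$. The Meyer--It\^o formula \cite[Theorem IV.71]{Protter} states that, for every semimartingale $X$,
\begin{equation}\label{e.MI}
V^\phi(X)_t=\phi(X_0)+\frac12\int_0^t\phi''(X_{s-})\dd[X]^c_s+\sum_{0<s\le t}F_\phi(X_{s-},X_s).
\end{equation}
Let $Q$ be a symmetric nonnegative-definite matrix, $\nu$ a symmetric L\'evy measure on $\Rd$, and $Z$ the L\'evy process with exponent
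\[
\psi(\xi):=\frac12\langle Q\xi,\xi\rangle+\int(1-\cos\langle\xi,z\rangle)\,\nu({\rm d}z).
\]
We write $\E_x$ when $Z_0=x$, and $P_tf(x):=\E_xf(Z_t)$. Integrals without limits are over $\Rd$. By Tonelli's theorem, $\int P_tg\dd x=\int g\dd x$ for $g\ge0$. For $H\ge0$, the L\'evy system formula \cite[Lemma 4.1]{BRSW} reads
\begin{equation}\label{e.LS}
\E_x\sum_{s>0,\ Z_s\ne Z_{s-}}H(s,Z_{s-},Z_s)=\E_x\int_0^\infty\!\!\int H(s,Z_s,Z_s+z)\,\nu({\rm d}z)\dd s.
\end{equation}
As in \cite{BKP}, we impose the Hartman--Wintner condition
\begin{equation}\label{e.HW}\tag{HW}
\psi(\xi)/\log|\xi|\to\infty\quad\text{as }|\xi|\to\infty.
\end{equation}
Then $P_tf=f*p_t$ for $t>0$, where $p_t$ and all its derivatives are bounded and integrable. We recall the argument of Knopova and Schilling \cite{KS}, since their statement has $Q=0$. Let $\psi_1$ be the exponent obtained by restricting $\nu$ to the unit ball. It is smooth, its derivatives grow at most polynomially, and $\psi-\psi_1$ is bounded. By \eqref{e.HW}, $e^{-t\psi_1}$ is a Schwartz function, so $p_t$ is the convolution of a Schwartz function and a probability measure.

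Moreover, $\psi(\xi)>0$ for $\xi\ne0$, because otherwise $\psi(n\xi)=0$ for all integers $n$, contrary to \eqref{e.HW}. Hence $\|p_t\|_\infty\le(2\pi)^{-d}\int e^{-t\psi}\dd\xi\to0$ as $t\to\infty$.

If $\int\phi(f)\dd x<\infty$, then $f\in L^1+L^\infty$, because $|f|\le\phi(f)+\phi^*(1)$. So $P_tf$ is well defined and, by Jensen's inequality,
\begin{equation}\label{e.J}
\phi(P_tf)\le\|p_t\|_\infty\int\phi(f)\dd x,\qquad\int\phi(P_tf)\dd x\le\int\phi(f)\dd x.
\end{equation}

\begin{lem}\label{l.limits}
If $\int\phi(f)\dd x<\infty$, then $\int\phi(P_tf)\dd x$ tends to $\int\phi(f)\dd x$ as $t\to0$ and to $0$ as $t\to\infty$.
\end{lem}
\begin{proof}
Let $B$ be a ball. The function $z\mapsto\int_B|f(x+z)-f(x)|\dd x$ is bounded, continuous and zero at the origin, so $P_tf\to f$ in $L^1(B)$ as $t\to0$. Fatou's lemma, along subsequences converging a.e., and \eqref{e.J} give the first limit.

Let $g:=f\mathbf 1_B\in L^1$ and $h:=f-g$. The inequality $F_\phi(P_tf,P_th)\ge0$ means that $\phi(P_tf)\le\phi(P_th)+\phi'(P_tf)P_tg$. By \eqref{e.J} for $h$,
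\[
\int\phi(P_tf)\dd x\le\int_{B^c}\phi(f)\dd x+\|\phi'(P_tf)\|_\infty\|g\|_1.
\]
As $\delta\downarrow0$, the compact sets $\{\phi\le\delta\}$ decrease to $\{\phi=0\}$, where the continuous function $\phi'$ vanishes. So \eqref{e.J} yields $\|\phi'(P_tf)\|_\infty\to0$ as $t\to\infty$. We let $t\to\infty$ and then $B\uparrow\Rd$.
\end{proof}

\subsubsection{The identity}
For smooth $g:\Rd\to\R$, let
\[
\Gamma_\phi[g](x):=\frac12\phi''(g(x))\langle Q\nabla g(x),\nabla g(x)\rangle+\int F_\phi(g(x),g(x+z))\,\nu({\rm d}z)\ge0.
\]
For moderate $\phi$, the hypothesis on $f$ below means that $f$ is in the Orlicz space $L^\phi(\Rd)$.

\begin{thm}\label{t.HS}
Under the above assumptions on $\phi$ and $Z$, if $\int\phi(f)\dd x<\infty$, then
\[
\int\phi(f)\dd x=\int_0^\infty\!\!\int\Gamma_\phi[P_tf]\dd x\dd t.
\]
\end{thm}
\begin{proof}
For every $\varepsilon>0$, $P_\varepsilon f$ is in the class $C_b^\infty$ of functions with bounded derivatives of all orders. For $g\in C_b^\infty$, the function $(t,x)\mapsto P_tg(x)$ is continuous, $\nabla P_tg=P_t\nabla g$, and Dynkin's formula gives $P_tg=g+\int_0^tP_s\mathcal Ag\dd s$, where
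\[
\mathcal Ag:=\frac12\operatorname{tr}(Q\nabla^2g)+\frac12\int\big(g(\cdot+z)+g(\cdot-z)-2g\big)\,\nu({\rm d}z)\in C_b^\infty.
\]
It follows that $u(t,x):=P_tf(x)$ is smooth on $(0,\infty)\times\Rd$.

Let $0<\varepsilon<T$ and $S:=T-\varepsilon$. Put $X_s:=u(T-s,Z_s)$ for $s\le S$ and $X_s:=X_S$ for $s>S$. By the Markov property, $X$ is a bounded martingale. By It\^o's formula,
\[
{\rm d}[X]^c_s=\langle Q\nabla u,\nabla u\rangle(T-s,Z_{s-})\dd s\quad\text{on }[0,S].
\]
Since $Z_{s-}=Z_s$ for all but countably many $s$, formulas \eqref{e.iso}, \eqref{e.MI} and \eqref{e.LS} give
\[
P_S[\phi(P_\varepsilon f)](x)=\E_xV^\phi(X)_S=\phi(P_Tf(x))+\int_0^SP_s\big[\Gamma_\phi[P_{T-s}f]\big](x)\dd s.
\]
All the terms are nonnegative, so we may integrate in $x$ and get
\[
\int\phi(P_\varepsilon f)\dd x=\int\phi(P_Tf)\dd x+\int_\varepsilon^T\!\!\int\Gamma_\phi[P_tf]\dd x\dd t.
\]
We let $\varepsilon\to0$ and $T\to\infty$, using Lemma~\ref{l.limits} and monotone convergence.
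\end{proof}

\subsection{Examples}\label{ss.ex}
Theorems~\ref{t.iso} and \ref{t.HS} cover $\cosh x-1$ and $|x|\log(1+|x|)$, neither of which is moderate. For $\phi(x)=|x|\log(1+|x|)$, the majorant used in \cite{BKP} need not be integrable. We show this by a construction in the manner of Dubins and Gilat \cite{DG}. On $(0,1)$ with Lebesgue measure, let $\F_s$ be generated by the null sets and the Borel subsets of $[1-s,1)\cap(0,1)$. Put
\[
\ell(\omega):=\log(e/\omega),\qquad Y(\omega):=\frac2{\omega\ell(\omega)^3},\qquad X_s:=\E[Y|\F_s].
\]
As $\omega\to0$, $\phi(Y(\omega))\sim2/(\omega\ell(\omega)^2)$, so $X$ is a $\phi$-integrable martingale. On the other hand, letting $s\uparrow1-\omega$, we get
\[
\sup_{s\le1}X_s(\omega)\ge\frac1\omega\int_0^\omega Y(v)\dd v=\frac1{\omega\ell(\omega)^2}.
\]
The value of $\phi$ at the right-hand side is asymptotic to $1/(\omega\ell(\omega))$, so $\E\sup_{s\le1}\phi(X_s)=\infty$.

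Finally, the equivalence in Theorem~\ref{t.iso} fails for \textit{every} convex $C^1$ function $\phi\ge0$ that is not superlinear. Indeed, one of the limits $\phi'(\pm\infty)$ is then finite, and after a reflection we may assume that $c:=\sup\phi'<\infty$. Let $X:=1/|W|$, where $W$ is a three-dimensional Brownian motion with $|W_0|=1$. This is the standard example of a positive local martingale that is not a martingale. With $V$ and $N$ as in the proof of Theorem~\ref{t.iso},
\[
0\le V=\phi(X)-N\le\phi(0)+cX-N.
\]
Lemma~\ref{l.super}, applied to the right-hand side, gives $\E V_t\le\phi(0)+c$ for all $t$. So (2) holds and (1) does not.

\end{document}
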